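\documentclass[12pt]{amsart}

\usepackage{a4,amsmath,amssymb}
\usepackage{enumitem}
\setlist{itemsep=1mm,topsep=1mm}

\theoremstyle{plain}
\newtheorem*{thmmain}{Main Theorem}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}

\DeclareMathOperator{\NF}{NF}
\newcommand{\Cayu}{\Gamma^\prime}

\begin{document}

\title[Finite presentability and Cayley graphs]{Cayley graphs do not detect finite presentability, even with one relation or from both sides}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The monoid $\langle a,b\mid a^2bab=a^5\rangle$ is shown to share its (directed, unlabelled) right Cayley graph with continuum many monoids that are not finitely presented. Neither the number of generators nor the number of relations can be lowered. Finite presentability is also not determined by the right Cayley graph of a right cancellative monoid, nor by the left and right Cayley graphs of an inverse monoid taken together. Finally, solvability of the word problem is not a quasi-isometry invariant of finitely presented monoids.
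\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

How simple can a monoid be, if its Cayley graph also belongs to a monoid with no finite presentation?
Gray and Kambites proved that finite presentability is a quasi-isometry invariant of monoids with finitely many left and right ideals \cite[Theorem 4]{GK1}, and of left cancellative monoids \cite[Theorem A]{GK2}. They also constructed uncountably many monoids, on five generators and with infinite presentations, which have a common Cayley graph \cite{GK2}.
Awang, Pfeiffer and Ru\v{s}kuc \cite{APR} then found two monoids with isomorphic right Cayley graphs, of which exactly one is finitely presented. That monoid is given by two generators and four relations, and the left Cayley graphs of the pair are not isomorphic.
To our knowledge theirs is the strongest result of this kind so far.
Here we reduce the number of relations to one, and replace the pair by a family of cardinality $2^{\aleph_0}$. We also give examples in which the left and right Cayley graphs agree simultaneously.

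Let $M$ be a monoid with a finite generating set $A$. The unlabelled \emph{right Cayley graph} $\Cayu(M,A)$ has vertex set $M$, and a directed edge from $m$ to $mx$ for each $m\in M$ and $x\in A$. Loops and multiple edges are retained. The \emph{left Cayley graph} has edges from $m$ to $xm$ instead. Quasi-isometry of monoids refers to the length $d_A(m,m')$ of a shortest directed path from $m$ to $m'$ in the right Cayley graph, which may be infinite \cite{GK1}.

Our first family is indexed by subtrees of the binary tree. Call the words
\[
p=bab,\qquad q=baba
\]
\emph{blocks}; they freely generate a submonoid $P$ of $\{a,b\}^\ast$ (Lemma \ref{lem:parse}).
By a \emph{tree} we mean a subset $T$ of $P$, possibly empty, which is closed under deleting the last block.
Writing $\epsilon$ for the empty word, put $W_T=\{\epsilon\}\cup Tp\cup Tq$, and note that $T\subseteq W_T$. For $w\in W_T$ put
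\[
\ell_w=\begin{cases} a^2wbaa&\text{if } w\in T,\\ a^2wbab&\text{if } w\notin T,\end{cases}
\qquad\qquad r_w=a^2wa^3 .
\]

\begin{thmmain}
For every tree $T$ let
\[
M_T=\langle a,b\mid \ell_w=r_w\ (w\in W_T)\rangle ,
\]
and let $N=M_\emptyset=\langle a,b\mid a^2bab=a^5\rangle$. Then
\begin{enumerate}[label=\textup{(\alph*)}, leftmargin=10mm]
\item $M_T$ is finitely presented if and only if $T$ is finite.
\item The monoids $M_T$ are pairwise non-isomorphic, and the word problem of $M_T$ is Turing equivalent to $T$.
\item $\Cayu(M_T,\{a,b\})$ is isomorphic to $\Cayu(N,\{a,b\})$ for every $T$.
\end{enumerate}
\end{thmmain}

The finite initial segments of an infinite sequence of blocks form a tree. So $N$ shares its Cayley graph with $2^{\aleph_0}$ monoids that are not finitely presented, and their word problems realise all Turing degrees.
One generator, or no relations, would not suffice (Section \ref{sec7}), and there are only $2^{\aleph_0}$ finitely generated monoids in all.

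Three further theorems deal with other natural hypotheses. The first shows that `left' cannot be changed to `right' in \cite[Theorem A]{GK2}.

\begin{theorem}
\label{thmA}
There is a family of $2^{\aleph_0}$ pairwise non-isomorphic right cancellative monoids on two generators, all with isomorphic right Cayley graphs, one of which is finitely presented while the others are not.
\end{theorem}

The second shows that it does not help to know both Cayley graphs, even for inverse monoids.

\begin{theorem}
\label{thmB}
There are a finitely presented inverse monoid $I$, a finite generating set $A$ of $I$, and $2^{\aleph_0}$ pairwise non-isomorphic inverse monoids $I'$ with the following properties. No $I'$ is finitely presented. Each $I'$ has a finite generating set $A'$ and a bijection $I\to I'$ which is an isomorphism both of the right and of the left Cayley graphs with respect to $A$ and $A'$.
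\end{theorem}

Solvability of the word problem is a quasi-isometry invariant of finitely presented left cancellative monoids \cite[Theorem B]{GK2}. The counterexamples in \cite{GK2} for general monoids rely on infinite presentations. Our last theorem settles the finitely presented case, where isomorphism and quasi-isometry turn out to behave differently.

\begin{theorem}
\label{thmC}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}, leftmargin=10mm]
\item Finitely presented monoids with isomorphic right Cayley graphs have Turing equivalent word problems.
\item There is a monoid with a finite complete rewriting system, and hence with solvable word problem, which is quasi-isometric to a finitely presented monoid with unsolvable word problem.
\end{enumerate}
\end{theorem}

For the Main Theorem we follow the plan of \cite{APR}. We find normal forms (Section \ref{sec2}), describe how the generators act on them (Section \ref{sec3}), and read off the isomorphism (Section \ref{sec4}); this also yields Theorem \ref{thmA}.
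Theorems \ref{thmB} and \ref{thmC} are proved in Sections \ref{sec5} and \ref{sec6}, using finite central groups of units.
Section \ref{sec7} records what cannot be improved.

We will use two standard facts. Finite presentability does not depend on the choice of finite generating set. Also, if a finitely presented monoid is given by a presentation on finitely many generators, then finitely many of the given relations already define it \cite[Theorem 9.14]{CP}.

\section{Normal forms}
\label{sec2}

A rewriting system is \emph{complete} if it is noetherian and confluent. In that case each element of the monoid it defines is represented by exactly one irreducible word. A noetherian system is confluent provided that all overlaps between left hand sides, including containments, resolve; see \cite{BO}.

\begin{lemma}
\label{lem:parse}
A word in $P\{\epsilon,b,ba\}$ does not begin with $a$ and does not contain $a^2$. It has a unique factorisation as a sequence of blocks followed by one of $\epsilon$, $b$, $ba$.
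\end{lemma}

\begin{proof}
The words $p$, $q$, $b$, $ba$ begin with $b$ and do not contain $a^2$, which gives the first assertion.
A factorisation involves a block exactly when the word has length at least $3$. What follows a block never begins with $a$, so the first block is $q$ if the word has a fourth letter equal to $a$, and is $p$ otherwise. Cancel it and use induction.
\end{proof}

Fix a tree $T$, and write
\[
W=W_T,\qquad D=W\{\epsilon,b,ba\}.
\]
By Lemma \ref{lem:parse}, for $w\in P$ each of the conditions $wp\in W$ and $wq\in W$ is equivalent to $w\in T$.
The set $D$ is closed under taking prefixes. Indeed, for $w\in T$, deleting the last letter of $wq$ gives $wp\in W$, and deleting the last letter of $wp$ gives $wba\in D$; the other cases are clear.

For $w\in W$ let $x_w$ be the last letter of $\ell_w$, so that $\ell_w=a^2wbax_w$. Then
\begin{equation}
\label{eq:notD}
wbax_w\notin D .
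\end{equation}
For if $w\in T$ this word contains $a^2$, while if $w\notin T$ it equals $wp$, which is not in $W$ and so, by Lemma \ref{lem:parse}, not in $D$.

\begin{lemma}
\label{lem:complete}
For $w,w'\in W$, the word $r_{w'}$ is not a factor of $\ell_w$, and $\ell_{w'}$ is a factor of $\ell_w$ only if $w'=w$.
The rewriting system $\ell_w\to r_w$ $(w\in W)$ is complete.
\end{lemma}

\begin{proof}
The word $\ell_w$ begins with $a^2b$. Its only other occurrence of $a^2$ is in the suffix $ba^2$, present when $w\in T$.
So $\ell_w$ contains no $a^3$, and hence no $r_{w'}$. Moreover, $\ell_{w'}$ can occur in $\ell_w$ only as a prefix. If it were a proper prefix, then $w'bax_{w'}$ would be a prefix of $wba\in D$, contradicting \eqref{eq:notD}. This proves the first assertion.

Each rule lowers the number of occurrences of $b$, so the system is noetherian.
Suppose that $\ell_w=uz$ and $\ell_{w'}=zv$ with $u,z,v$ non-empty. As $a^2b$ occurs in $\ell_w$ only at the beginning, $z$ is $a$ or $a^2$.
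We can therefore write $r_w=u'z$ and $r_{w'}=zv'$. The two rewritings $u'zv$ and $uzv'$ of $uzv$ both rewrite to $u'zv'$, so the overlap resolves.
\end{proof}

The set $\NF_T$ of words containing no $\ell_w$ is thus a set of normal forms for $M_T$. This is enough for the first two parts of the Main Theorem.

\begin{proof}[Proof of parts \textup{(a)} and \textup{(b)} of the Main Theorem]
(a) If $T$ is finite, then so is $W$. If $T$ is infinite, any finite subset of the relations omits some $\ell_w=r_w$. By Lemma \ref{lem:complete} no relation in that subset applies to $\ell_w$, in either direction, so the subset does not define $M_T$.

(b) For $w\in W$ we claim that
\begin{equation}
\label{eq:recover}
w\in T \iff a^2wbaa=a^2wa^3 \text{ in } M_T.
\end{equation}
If $w\in T$ this is a defining relation. Suppose that $w\notin T$. The words $a^2w$ and $a^2wba$ are proper prefixes of $\ell_w$, and so are irreducible. No left hand side ends with $a^3$, and one ending with $a$ has the form $a^2w'baa$ with $w'\in T$. Such a word is not a suffix of $a^2wbaa$, since it would have to be all of it. Nor does it occur in $a^2wa^3$, since it would have to be a prefix, and then $w'ba$ would equal $w$ or $wa$; the first contradicts Lemma \ref{lem:parse}, and the second gives $w'b=w$, which contradicts it too. So the two words in \eqref{eq:recover} are distinct normal forms, proving the claim.

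Starting from $\epsilon\in W$ and proceeding block by block, \eqref{eq:recover} recovers $T$ from the word problem of $M_T$. Conversely, knowing $T$ we can compute normal forms. This gives the Turing equivalence.

The relations preserve length, so $a$ and $b$ are the only non-identity elements which are not products of two non-identity elements. An isomorphism $M_T\to M_{T'}$ therefore permutes them. It cannot swap them, because $a^5=r_\epsilon$ is equal to another word and $b^5$ is not. Hence the two monoids have the same word problem, and $T=T'$.
\end{proof}

\section{Construction of Cayley graphs}
\label{sec3}

We take $\NF_T$ as the vertex set of $\Cayu(M_T,\{a,b\})$, and divide it into five \emph{types} as in Table \ref{table1}.
If a word $z$ ends with $a^2d$, where $d\in D$, then by Lemma \ref{lem:parse} the displayed $a^2$ is the last occurrence of $a^2$ in $z$. So $d$ is determined by $z$. By the same lemma, $d$ has only one of the forms $w$, $wb$, $wba$ with $w\in W$, and $w$ is unique. Thus each normal form has exactly one type.

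\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|l|c|c|}
\hline
Type & Normal form $z$ & Type of $za$ & Type of $zb$\\
\hline
0 & not of types 1--4 & 1 & 0\\
\hline
1 & ends with $a$, not of types 2--4 & 2 & 0\\
\hline
2 & ends with $a^2w$, $w\in W$ & 2 & 3\\
\hline
3 & ends with $a^2wb$, $w\in W$ & 4 & 0\\
\hline
4 & ends with $a^2wba$, $w\in W\setminus T$ & 2 & reducible\\
  & ends with $a^2wba$, $w\in T$ & reducible & 2\\
\hline
\end{tabular}
\medskip
\caption{The normal forms for $M_T$ and the action of the generators.}
\label{table1}
\end{center}
\end{table}

\begin{lemma}
\label{lem:table}
The last two columns of Table \ref{table1} are correct. If $z$ has type $4$, then $z=z_0ba$ with $z_0$ of type $2$, and whichever of $za$, $zb$ is reducible has normal form $z_0a^3$.
\end{lemma}

\begin{proof}
Let $z\in\NF_T$ and $x\in\{a,b\}$. The word $zx$ is reducible exactly when it ends with some $\ell_w$, that is, when $z$ ends with $a^2wba$ and $x=x_w$. This accounts for the entries `reducible'. We check the others in turn.

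\emph{Types $0$ and $1$.} Suppose that $zx$ ends with $a^2d$, where $d\in D$. As $D$ is closed under prefixes and $z$ is not of types 2--4, we must have $d=\epsilon$. This happens exactly when $z$ has type 1 and $x=a$, and then $zx$ has type 2. In the other cases $zx$ has type 1 if $x=a$, and type 0 if $x=b$.

\emph{Type $2$.} Clearly $zb$ has type 3. If $z$ ends with $a$, then $za$ ends with $a^2$ and has type 2. Otherwise $w=w'p$ with $w'\in T$. Then $za$ ends with $a^2w'q$, where $w'q\in W$, and again it has type 2.

\emph{Type $3$.} Clearly $za$ has type 4. The part of $zb$ after its last $a^2$ is $wb^2$. No block ends with $b^2$, so $wb^2\in D$ would force $wb\in W$, contrary to Lemma \ref{lem:parse}. Hence $zb$ has type 0.

\emph{Type $4$.} If $w\notin T$, then $za$ ends with $a^2$. If $w\in T$, then $zb$ ends with $a^2wp$, and $wp\in W$. In both cases the type is 2.

For the last assertion, write $z=z'a^2wba$ and $z_0=z'a^2w$. Then $zx_w=z'\ell_w$ rewrites to $z'r_w=z_0a^3$. This word is irreducible, by three applications of the row for type 2.
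\end{proof}

The tree $T$ enters Table \ref{table1} only in deciding which of the two edges leaving a vertex of type 4 carries which label. This suggests the following graph $\Delta$, whose definition does not involve $T$. Put
\[
\begin{gathered}
\nu(0)=\{0,1\},\quad \nu(1)=\{0,2\},\quad \nu(2)=\{2,3\},\\
\nu(3)=\{0,4\},\quad \nu(4)=\{2\}.
\end{gathered}
\]
The vertices of $\Delta$ are the strings $k_0k_1\dots k_n$ $(n\geq0)$ with $k_0=0$ and $k_{i+1}\in\nu(k_i)$. There are two kinds of edges:
\begin{itemize}
\item a \emph{tree edge} from $\sigma$ to $\sigma k$, whenever both are vertices and $k$ is a single digit;
\item a \emph{cross edge} from $\sigma34$ to $\sigma222$, for each vertex $\sigma$ ending with $2$.
\end{itemize}
Note that $\Delta$ has neither loops nor multiple edges.

\section{Isomorphism}
\label{sec4}

\begin{proof}[Proof of part \textup{(c)} of the Main Theorem]
For $z\in\NF_T$ let $\theta_T(z)$ be the string of types of the successive prefixes of $z$, beginning with the type 0 of $\epsilon$.
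The set $\NF_T$ is closed under prefixes. By Table \ref{table1}, if $z$ has type $k$, then the irreducible words among $za$, $zb$ have distinct types, and these types make up $\nu(k)$.
By induction on length, $\theta_T$ is a bijection from $\NF_T$ onto the vertex set of $\Delta$. It matches the edges $(z,zx)$ for which $zx$ is irreducible with the tree edges.

By Lemma \ref{lem:table}, the remaining edges of the Cayley graph are $(z_0ba,z_0a^3)$, one for each $z_0$ of type 2. If $\theta_T(z_0)=\sigma$, then $\theta_T(z_0ba)=\sigma34$ and $\theta_T(z_0a^3)=\sigma222$. So these edges are matched with the cross edges.
Thus $\theta_T$ is an isomorphism $\Cayu(M_T,\{a,b\})\to\Delta$, and $\theta_\emptyset^{-1}\circ\theta_T$ is the required isomorphism.
\end{proof}

The same normal forms serve for the right cancellative examples.

\begin{proof}[Proof of Theorem \ref{thmA}]
For a tree $T$ let
\[
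K_T=\langle a,b\mid \ell_wu=\ell_wv\ \ (w\in W_T,\ u,v\in\{a,b\}^\ast,\ |u|=|v|)\rangle .
\]
Two distinct words are equal in $K_T$ if and only if they have the same length and have a common prefix containing some $\ell_w$. Indeed, this condition, together with equality, describes a congruence; it includes the defining relations, and it follows from them.

Suppose that $zx=z'x$ in $K_T$, where $x$ is a letter and $z,z'$ are distinct words. Every common prefix of $zx$ and $z'x$ is a common prefix of $z$ and $z'$, so $z=z'$ in $K_T$. Hence $K_T$ is right cancellative.

A word in $\NF_T$ is equal to no other word. Any other element of $K_T$ is specified by the longest irreducible prefix of a word representing it, which has type 4, together with its length.
So $\theta_T$ extends to an isomorphism from $\Cayu(K_T,\{a,b\})$ to the following graph. Take $\Delta$, and redirect each cross edge to the first vertex of its own new ray, in which each vertex has two edges to the next. This graph does not depend on $T$.

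For $T=\emptyset$ write $\ell=\ell_\epsilon$, a word of length $5$. The relations with $|u|=|v|\leq5$ suffice. For if $|u|=|v|=n\geq5$ and $x,y$ are letters, then by induction on $n$ they imply
\[
\ell ux=\ell a^{n-5}\ell x=\ell a^{n-5}\ell y=\ell vy .
\]
If $T$ is infinite, then any finite set of the relations omits all those belonging to some $w\in W_T$. By Lemma \ref{lem:complete}, none of its non-trivial relations applies to $\ell_wa$. So it does not imply $\ell_wa=\ell_wb$, and $K_T$ is not finitely presented.

Finally, the words $\ell_w$ are the minimal words $z$, under the factor order, such that $za=zb$ in $K_T$. They determine $T$, so distinct trees give distinct congruences on $\{a,b\}^\ast$. A countable monoid has only countably many generating pairs, and so the infinite trees give $2^{\aleph_0}$ isomorphism types.
\end{proof}

\section{Left and right Cayley graphs together}
\label{sec5}

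Let $M$ be a monoid, and let $U$ be a finite group of units which commute with all elements of $M$. The orbits $mU$ are the classes of a congruence. Denote the quotient by $S=M/U$ and the natural map by $\pi$, and put $\kappa(s)=|\pi^{-1}(s)|$ for $s\in S$.

\begin{lemma}
\label{lem:central}
Let $B$ be a finite generating set of $S$ containing $1$. Then $A=\pi^{-1}(B)$ is a finite generating set of $M$, and the following hold.
\begin{enumerate}[label=\textup{(\alph*)}, leftmargin=10mm]
\item In each of the right and left Cayley graphs of $M$ with respect to $A$, the number of edges from $m$ to $m'$ is determined by $S$, $B$, $\kappa$, $\pi(m)$ and $\pi(m')$.
\item The map $\pi$ is a quasi-isometry.
\end{enumerate}
\end{lemma}

\begin{proof}
The submonoid generated by $A$ contains $U$ and maps onto $S$, so it is $M$.

(a) Put $s=\pi(m)$ and $s'=\pi(m')$. For $y\in B$ with $sy=s'$, the map $x\mapsto mx$ from $\pi^{-1}(y)$ to $\pi^{-1}(s')$ is an equivariant map between transitive $U$-sets. So it takes each value exactly $\kappa(y)/\kappa(s')$ times. The number of edges from $m$ to $m'$ in the right Cayley graph is therefore
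\[
\sum_{y\in B,\ sy=s'}\frac{\kappa(y)}{\kappa(s')} .
\]
For the left Cayley graph replace the condition $sy=s'$ by $ys=s'$.

(b) Paths in $M$ project to paths in $S$. A path from $s$ to $s'$ lifts to a path from $m$ into $m'U$, and one more edge reaches $m'$. Hence
$d_B(s,s')\leq d_A(m,m')\leq d_B(s,s')+1$, and $\pi$ is onto.
\end{proof}

To prove Theorem \ref{thmB} it is thus enough to find suitable monoids with the same quotient $S$ and the same function $\kappa$.

Let $\Omega$ be the set of dyadic rationals in $(0,1)$, and let $F$ be Thompson's group. We need the following facts about it; see \cite{CFP}. The group $F$ is finitely presented and acts on $\Omega$ by order-preserving bijections. For each $k$ it is transitive on $k$-element subsets, and the stabiliser of such a subset is isomorphic to $F^{k+1}$, so is finitely generated.

In the rest of this section a \emph{graph} is a finite set $\Lambda$ of \emph{edges}, each a two-element subset of $\Omega$. A \emph{peak} is an unordered pair of distinct edges with the same larger endpoint. Call $\Lambda$ \emph{thin} if it has at most one peak. We note three properties.
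\begin{itemize}
\item A thin graph has at most one cycle. Indeed, every cycle has a peak at its largest vertex, so deleting one edge of the peak, if there is one, leaves a forest.
\item A graph which is not thin has a subgraph with at most four edges which is not thin.
\item There are thin cycles of every length $n\geq3$: join $i_1<\dots<i_n$ in order, and join $i_n$ to $i_1$.
\end{itemize}

Let $V$ be the vector space over the field with two elements with basis $t$, $t'$, $v_i$ $(i\in\Omega)$, and let $U=\langle t,t'\rangle$. The group $F$ acts on $V$, permuting the $v_i$ and fixing $U$ pointwise. For an edge $e=\{i,j\}$ put $v_e=v_i+v_j$.
A \emph{system} $L$ assigns to every graph $\Lambda$ a subspace $L(\Lambda)$ of $V$, in such a way that
\[
L(\emptyset)=0,\qquad L(\Lambda)\subseteq L(\Lambda')\ \text{ for }\Lambda\subseteq\Lambda',\qquad L(g\Lambda)=gL(\Lambda)\ \text{ for }g\in F .
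\]
The pairs $(\Lambda,v+L(\Lambda))$ then form a commutative monoid $C(L)$ under union and addition, on which $F$ acts. Let $I(L)=C(L)\rtimes F$. Its elements are triples $[\Lambda,v,g]$, with $v$ taken modulo $L(\Lambda)$, and
\[
[\Lambda,v,g]\,[\Lambda',v',g']=[\Lambda\cup g\Lambda',\,v+gv',\,gg'].
\]
The idempotents are the triples $[\Lambda,0,1]$, and they commute. Every element is the product of an idempotent and a unit, so $I(L)$ is an inverse monoid. It is generated by the finite set $Y$ consisting of monoid generators for $F$, the vectors $t$, $t'$, one $v_i$, and one edge.

The group $U$ is a central group of units of $I(L)$. The quotient $I(L)/U$ depends only on the subspaces $L(\Lambda)+U$, and the orbit of $[\Lambda,v,g]$ has size $4/|L(\Lambda)\cap U|$.

We now choose the systems. The first is
\[
L_\ast(\Lambda)=\begin{cases}
\langle v_e+t: e\in\Lambda\rangle&\text{if $\Lambda$ is thin,}\\
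\langle v_e+t: e\in\Lambda\rangle+U&\text{otherwise.}
\end{cases}
\]
For each set $X$ of odd integers greater than $1$, let
\[
L_X(\Lambda)=\langle v_e:e\in\Lambda\rangle+H_X(\Lambda),
\]
with $H_X(\Lambda)$ as in Table \ref{table2}. These are systems, because $F$ preserves the order on $\Omega$, subgraphs of thin graphs are thin, and a thin graph has at most one cycle.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
$\Lambda$ & $H_X(\Lambda)$ & $L_\ast(\Lambda)\cap U$\\
\hline
thin, with no cycle of odd length & $0$ & $0$\\
\hline
thin, with a cycle of odd length in $X$ & $\langle t\rangle$ & $\langle t\rangle$\\
\hline
thin, with a cycle of odd length not in $X$ & $\langle t'\rangle$ & $\langle t\rangle$\\
\hline
not thin & $U$ & $U$\\
\hline
\end{tabular}
\medskip
\caption{The subspaces $H_X(\Lambda)=L_X(\Lambda)\cap U$ and $L_\ast(\Lambda)\cap U$.}
\label{table2}
\end{center}
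\end{table}

To verify the last column, let $\Lambda$ be thin. A sum of vectors $v_e+t$ over a set of edges of $\Lambda$ lies in $U$ exactly when every vertex has even degree in that set. The set is then empty or is the cycle of $\Lambda$, and the sum is $t$ or $0$ according as its size is odd or even.

\begin{lemma}
\label{lem:fp}
The monoid $I(L_\ast)$ is finitely presented.
\end{lemma}

\begin{proof}
Write $C=C(L_\ast)$ multiplicatively. It is generated by $t$, $t'$, the $v_i$ and the edges $e$, subject to the following relations:
\begin{itemize}
\item all generators commute, $t^2=(t')^2=v_i^2=1$, and $e^2=e$;
\item $ev_iv_jt=e$ for $e=\{i,j\}$;
\item $e_1e_2e_3e_4t=e_1e_2e_3e_4t'=e_1e_2e_3e_4$ whenever $\{e_1,e_2,e_3,e_4\}$ is not thin (repetitions allowed).
\end{itemize}
Indeed, the first line defines the direct product of the semilattice of graphs with $V$. The other two identify $(\Lambda,v)$ with $(\Lambda,v')$ precisely when $v-v'\in L_\ast(\Lambda)$.
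The group $F$ has four orbits on these generators, with finitely generated stabilisers. Each relation involves at most eight points of $\Omega$, so $F$ has finitely many orbits on the relations.

We finish with the argument used for permutational wreath products of groups, as in \cite{Cor}. The monoid $C\rtimes F$ is defined by presentations of $C$ and $F$, together with the relations $gxg^{-1}=g\cdot x$ for all $g\in F$ and all generators $x$ of $C$.
Start instead with a finite monoid presentation of $F$. Adjoin one generator $x$ from each orbit, with relations saying that $x$ commutes with a finite generating set of its stabiliser.
Now $gxg^{-1}$ depends only on $g\cdot x$, and we take it as the definition of that generator. All the conjugation relations then hold.
Finally impose one relation of $C$ from each orbit; the others follow by conjugation. The result is a finite presentation of $C\rtimes F$.
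\end{proof}

\begin{lemma}
\label{lem:nfp}
No monoid $I(L_X)$ is finitely presented.
\end{lemma}

\begin{proof}
Suppose that $I(L_X)$ has a presentation on $Y$ in which both sides of each relation have length at most $k$. Define $L'$ in the same way as $L_X$, except that $H_X(\Lambda)$ is replaced by $0$ when $\Lambda$ is thin and has a cycle of length greater than $k$. This is again a system, and there is a natural epimorphism $I(L')\to I(L_X)$.

A word of length at most $k$ represents a triple whose graph has at most $k$ edges, and on such graphs $L'$ and $L_X$ agree. So the defining relations hold in $I(L')$, and the epimorphism is injective.
But $L'(\Lambda)\neq L_X(\Lambda)$ when $\Lambda$ is a thin cycle of odd length greater than $k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Put $I=I(L_\ast)$. For every $X$ and $\Lambda$ we have
\[
L_X(\Lambda)+U=L_\ast(\Lambda)+U,\qquad |L_X(\Lambda)\cap U|=|L_\ast(\Lambda)\cap U|,
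\]
the second equality by Table \ref{table2}. Hence $I$ and $I'=I(L_X)$ have the same quotient $S$ by $U$, and the same function $\kappa$.
Fix a finite generating set of $S$ containing $1$, and let $A$ and $A'$ be its preimages. There is a bijection $I\to I'$ commuting with the projections to $S$. By Lemma \ref{lem:central}(a), it is an isomorphism of the right Cayley graphs and of the left Cayley graphs. Lemmas \ref{lem:fp} and \ref{lem:nfp} give the assertions on finite presentability.

If $\Lambda$ is a thin cycle of odd length $n$, then $[\Lambda,t,1]=[\Lambda,0,1]$ in $I(L_X)$ if and only if $n\in X$. So distinct sets $X$ give distinct congruences on $Y^\ast$. Each isomorphism type accounts for only countably many such congruences, so $2^{\aleph_0}$ types occur.
\end{proof}

\section{The word problem}
\label{sec6}

Part (a) of Theorem \ref{thmC} is a variant of the familiar link between the word problem and the growth function of a group. By the \emph{ball} of radius $n$ about $m$ we mean the set of all $m'$ with $d_A(m,m')\leq n$. It is the image of the ball of radius $n$ about $1$ under left multiplication by $m$.

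\begin{proof}[Proof of Theorem \ref{thmC}\textup{(a)}]
Let $\beta(n)$ be the size of the ball of radius $n$ about $1$. It is the largest size of any ball of radius $n$, so the function $\beta$ is determined by the unlabelled graph. Clearly $\beta$ is computable from the word problem.
Conversely, given $\beta(n)$ and a finite presentation, enumerate consequences of the relations until the words of length at most $n$ have been gathered into $\beta(n)$ classes. At that point all equalities between these words have been found.
\end{proof}

For part (b), let $S$ be a finitely generated monoid with a proper ideal $J$, and let $U=\{1,t\}$ be a group of order two. Write $S_J$ for the quotient of $S\times U$ in which $(s,1)$ and $(s,t)$ are identified for every $s\in J$. Then $S_J/U\cong S$, so $S_J$ is quasi-isometric to $S$ by Lemma \ref{lem:central}(b).
If $S$ is finitely presented and $J=SzS$, then $S_J$ is finitely presented: adjoin a generator $t$ commuting with the generators of $S$, and the relations $t^2=1$ and $zt=z$.
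Since $st=s$ holds in $S_J$ exactly when $s\in J$, it remains to make membership of $J$ undecidable.

\begin{proof}[Proof of Theorem \ref{thmC}\textup{(b)}]
Let $G$ be the direct product of two free groups of rank two. By a theorem of Mihailova \cite{Mih}, $G$ has a finitely generated subgroup $H$ with unsolvable membership problem.
Take the standard finite complete rewriting system for $G$, which cancels inverse pairs and moves letters of the first factor to the left of letters of the second. Let $h_1,\dots,h_n$ be words generating $H$ as a monoid.
Adjoin letters $c_1,\dots,c_n,x,y$ and rules
\[
c_ix\to xh_i\qquad(i=1,\dots,n).
\]
The new rules lower the number of letters $c_i$, and the old ones preserve it, so the system is noetherian. No new overlaps arise, so it is complete. Let $S$ be the monoid it defines, and put $J=SxyS$. The rules preserve the numbers of occurrences of $x$ and of $y$; in particular $J$ is proper.

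We claim that, for a word $g$ in the generators of $G$, we have $xgy\in J$ if and only if $g\in H$.
If $g=h_{i_1}\dots h_{i_k}$ in $G$, then $xgy=c_{i_1}\dots c_{i_k}xy\in J$.
Conversely, suppose that $xgy=uxyv$ in $S$, with $g$, $u$, $v$ irreducible. Neither $u$ nor $v$ contains $x$ or $y$. Write $u=u'c_{i_1}\dots c_{i_k}$ with $k\geq0$ maximal, and let $h$ be the normal form of $h_{i_1}\dots h_{i_k}$. Then $uxyv$ has normal form $u'xhyv$. As $xgy$ is irreducible, $g=h\in H$.

Thus $xgyt=xgy$ in $S_J$ if and only if $g\in H$. The finitely presented monoid $S_J$ has unsolvable word problem, and is quasi-isometric to $S$.
\end{proof}

\section{Optimality}
\label{sec7}

We close by showing that the presentation of $N$ in the Main Theorem has as few generators and relations as possible, and that the examples of the Main Theorem and Theorem \ref{thmA} cannot be made two-sided.

\begin{proposition}
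Let $M$ and $M'$ be monoids with finite generating sets $A$ and $A'$, with $M$ finitely presented, and let $f:\Cayu(M,A)\to\Cayu(M',A')$ be an isomorphism. Then $M'$ is finitely presented in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}, leftmargin=10mm]
\item $|A|\leq1$;
\item $M$ is left cancellative, for instance free;
\item $f$ is also an isomorphism of left Cayley graphs, and $M$ is right cancellative;
\item $f$ is also an isomorphism of left Cayley graphs, and $M=\langle A\mid u=v\rangle$ with $u$, $v$ non-empty.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Comparing out-degrees gives $|A'|\leq1$, and monogenic monoids are finitely presented.

(b) Left multiplication by $m$ maps each ball about $1$ onto the ball of the same radius about $m$, and these balls are finite. So a finitely generated monoid is left cancellative if and only if any two balls of the same radius have the same size. Hence $M'$ is left cancellative. Quasi-isometric finitely generated left cancellative monoids are either both finitely presented or both not \cite[Theorem A]{GK2}.

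(c) This is the dual of (b).

(d) If $u$ and $v$ end with different letters, then $M$ is right cancellative by a theorem of Adian \cite{Adian}, and (c) applies. Otherwise only the empty word represents $1$, and all words representing any other element of $M$ have the same last letter.
Identify $M'$ with $M$ by means of $f$, and write $\circ$ for the product in $M'$. The identity of $M$ receives no edge, so it is also the identity of $M'$. Comparing its out-neighbours gives $A'=A$.

Let $m\in M$ and $x\in A$. There is a path from $x$ to $m\circ x$ in the left Cayley graph, so $m\circ x\in Mx$, and this element has last letter $x$. There is an edge from $m$ to $m\circ x$ in the right Cayley graph, so $m\circ x=my$ for some $y\in A$. Thus $y=x$. It follows that the two products coincide, and $M'\cong M$.
\end{proof}

Part (d) does not cover a single relation of the form $u=1$, and we leave that case open. We have also not determined the least numbers of generators and relations for which the two-sided phenomenon of Theorem \ref{thmB} occurs.

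\end{document}
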